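# Time-varying sensitivity analysis below the cost of the Morris method: optimal designs for total Sobol indices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sensitivity analyses of mixing in chaotic flows are limited by the number of model runs. In a numerical comparison, Feistner et al. (2025) found the Morris method to be the cheapest of three methods, by a factor of about four over Sobol indices. All three need at least $n+1$ runs per sample for $n$ inputs. We show that this cost can be avoided, and we determine the best possible accuracy up to absolute constants. We assume only independent inputs, outputs in $[0,1]$, and a bound $s$ on the sum of the unnormalized total Sobol indices. A sample of $6\lceil\log_2 n\rceil+3$ runs gives unbiased estimates of all these indices at all output times, each with variance at most $8s$. For $s=1$, $M$ runs and $K$ output times, the optimal worst-case mean squared error has order $\ln(1+\min\{n,M\})/M$ for designs fixed in advance and $\ln(1+\min\{n,M,K\})/M$ for sequential designs. Morris and Saltelli designs cannot do better than order $\min\{1,n/M\}$. We prove matching upper and lower bounds for every $s$. The results are theoretical, and the gain concerns models with many inputs.

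## 1 Introduction

Engineered injection and extraction enhances mixing in groundwater through chaotic advection (Lester et al. 2009; Mays and Neupauer 2012). The outcome depends on pumping rates, well positions and hydraulic conductivities, whose importance changes over time. Feistner et al. (2025) compared three methods for tracking these changes on models with up to 16 inputs. On a four-input model, the Morris method reached a given relative error with at most a quarter of the samples needed for total Sobol indices. They therefore used Morris samples for their largest model.

Total Sobol indices (Sobol 2001) are usually estimated by changing one input at a time (Jansen 1999; Saltelli et al. 2010; Hoyt and Owen 2020). The same holds for Morris scores (Morris 1991) and for finite-difference activity scores (Constantine and Diaz 2017; Yue and Ökten 2025). The cost is therefore linear in $n$. This becomes prohibitive when a conductivity field or a pumping schedule is resolved in detail.

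Several methods avoid this cost in special cases. Replicated designs do so for first- and second-order indices, but not for total indices (Tissot and Prieur 2015). Kernel estimators use a single sample but require smoothness (Da Veiga et al. 2023), and nearest-neighbor estimators of total indices are biased (Demange-Chryst and Boucharif 2026). Group screening identifies important inputs without estimating their indices (Bettonvil and Kleijnen 1997). De Castro and Janon (2014) resample random groups to recover the indices of sparse additive models.

The closest results concern Boolean functions, whose influences are constant multiples of the unnormalized total indices. Blanc et al. (2022) estimate damped influences of all variables from common pairs of runs. If the influences sum to at most $s\ge1$, a damping rate of order $\varepsilon/s$ keeps the bias below $\varepsilon$, and their theorem then gives all influences from $O(s^2\varepsilon^{-4}\log n)$ runs. Bao et al. (2026) estimate the largest influence from $\mathrm{poly}(s,1/\varepsilon)$ runs, independently of $n$.

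In this work, we determine the optimal error for arbitrary bounded models, as a function of $n$, $s$, the budget and the number of output times. To our knowledge, matching bounds were not previously available. For a single output, they reduce the two costs above to $O(s\varepsilon^{-2}\log n)$ and $O(s\varepsilon^{-2}\log(2s/\varepsilon))$. Our designs combine the simultaneous estimation idea of Blanc et al. with multilevel Monte Carlo (Giles 2008; Rhee and Glynn 2015). The new ingredients are contrasts whose variances sum over all group sizes without loss, and a lower bound showing that each group size needs its own runs.

Section 2 introduces the setting and three designs. Section 3 gives the optimal errors and their consequences, and Section 4 concludes. The appendix proves the lemmas used for the lower bounds.

## 2 Methodology

### 2.1 Problem setting

**Model and indices.** Let $x$ be uniform on $[0,1]^n$ with $n\ge2$, and write $[n]=\{1,\dots,n\}$. One run returns $f(x,t)\in[0,1]$ for all output times $t=1,\dots,K$. Examples are the covered fraction of the domain and the peak concentration relative to its initial value. We require only that $f$ is measurable. Our upper bounds hold for independent inputs on arbitrary probability spaces, so the random seed of a stochastic model may be one of the inputs.

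We omit $t$ where possible. Let $f=\sum_{U\subseteq[n]}f_U$ be the ANOVA decomposition, with $V_U=\operatorname{Var}f_U$ and $V=\sum_UV_U$. We set

$$
T_i=\sum_{U\ni i}V_U,\qquad S_{Ti}=\frac{T_i}{V},\qquad s(f)=\sum_iT_i=\sum_U|U|V_U .
$$

We call $T_i$ the total effect of input $i$. The ratio $s(f)/V$ is the mean dimension (Liu and Owen 2006). Since $V\le1/4$, every model of mean dimension at most four has $s(f)\le1$, whatever its number of inputs.

For $0<s\le n$, let $\mathcal F$ be the class of models with $s(f)\le s$ at every time. Put $r=\min\{1,s\}$ and $\bar s=\max\{1,s\}$, so that $r\bar s=s$. On $\mathcal F$ we have $T_i\le V\le r$.

**Designs and errors.** A procedure makes at most $M$ runs, may use random numbers, and returns estimates $\hat T_i(t)$. Its error is

$$
\sup_{f\in\mathcal F}\ \max_{i,t}\ \mathbb E\big(\hat T_i(t)-T_i(t)\big)^2 .
$$

We consider the infimum of this error over three classes of procedures, with arbitrary estimators in each:

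- $\mathcal E_{\rm seq}$: each point may depend on earlier outputs.
- $\mathcal E_{\rm fix}$: all points are chosen before any output is seen.
- $\mathcal E_{\rm oat}$: the points form at most $M/(n+1)$ blocks, and each input takes at most two values within a block.

The last class contains the one-at-a-time designs, including Morris trajectories, Saltelli samples and forward-difference gradients.

### 2.2 Resampling groups of inputs

Let $y$ be an independent copy of $x$. For $A\subseteq[n]$, write $F(A)=f(y_A,x_{-A})$ for the output after resampling the inputs in $A$. The following computation is standard.

**Lemma 1.** For fixed sets $A_k$ and $R=\sum_kc_kF(A_k)$,

$$
\mathbb E[R\mid x]=\sum_Uf_U(x)\sum_{k:A_k\cap U=\emptyset}c_k,\qquad \mathbb ER^2=\sum_Uq_U\,\mathbb Ef_U^2,
$$

where $q_U=\sum_{W\subseteq U}\big(\sum_{k:A_k\cap U=W}c_k\big)^2$.

*Proof.* Each $f_U$ integrates to zero in each of its arguments, which gives the first formula. Two terms $f_U(y_A,x_{-A})$ and $f_{U'}(y_{A'},x_{-A'})$ coincide if $U=U'$ and $A\cap U=A'\cap U$. Otherwise one has an argument that the other lacks, so they are orthogonal. ∎

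In particular,

$$
\mathbb E\big(F(A)-F(B)\big)^2=2\sum_{U\cap(A\triangle B)\neq\emptyset}V_U\le2\sum_{j\in A\triangle B}T_j. \tag{1}
$$

Jansen's estimator $\frac12(F(\{i\})-F(\emptyset))^2$ thus has mean $T_i$ and second moment at most $T_i/2$.

**Groups and probes.** A *group of rate $h$* contains each input independently with probability $p=1-e^{-h}$. It misses $U$ with probability $u=e^{-h|U|}$. We use

$$
1-u\le h|U|,\qquad (1-u)^2\le h|U|/2, \tag{2}
$$

where the second bound is the Cauchy–Schwarz inequality for $\int_0^{h|U|}e^{-z}dz$.

A *probe* $x'$ of $x$ is obtained by resampling such a group $G$ with fresh random numbers. It carries the weights $w_i=1-\mathbf 1\{i\in G\}/p$. These are independent and centered, with $\mathbb E|w_i|\le2$ and $\mathbb Ew_i^2=1/(e^h-1)\le1/h$. The expectation of $w_i\mathbf 1\{G\cap U=\emptyset\}$ equals $u$ if $i\in U$ and zero otherwise. Hence, for every square-integrable $g$,

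$$
\mathbb E[w_i\,g(x')\mid x]=\sum_{U\ni i}u\,g_U(x). \tag{3}
$$

One probe therefore serves all inputs at once.

### 2.3 Sampling designs

#### 2.3.1 Halving trajectories

Let $L=\lceil\log_2n\rceil$, and add inert inputs until there are $2^L$. Let $G_0$ contain all inputs, and let $G_l$ be a uniformly random half of $G_{l-1}$. From the $L+2$ runs $F(\emptyset),F(G_0),\dots,F(G_L)$, compute

$$
Y_l=\big(F(\emptyset)-\tfrac12\big)\big(F(\emptyset)-F(G_l)\big),\qquad Z_i=Y_0+\sum_{l=1}^L2^l\,\mathbf 1\{i\in G_l\}\,(Y_l-Y_{l-1}).
$$

**Proposition 1.** We have $\mathbb EZ_i=T_i$ and $\mathbb EZ_i^2\le Ls(f)/2$.

*Proof.* Let $H$ be the last level with $i\in G_H$, so that $\mathbb P(H\ge l)=2^{-l}$. Given $H$, the sets $G_0,\dots,G_H$ are distributed as the first members of a chain $(G_l^*)$ conditioned to end in $\{i\}$. We may therefore take

$$
Z_i=\sum_{l\le H}2^l(Y_l^*-Y_{l-1}^*),\qquad Y_{-1}^*=0,
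$$

with $H$ independent of the starred variables. This is a coupled sum in the sense of Rhee and Glynn (2015). Its mean is $\mathbb EY_L^*=T_i$ by Lemma 1. Expanding the square and using $2^{\min(l,l')}=1+\sum_{0\le k<\min(l,l')}2^k$ gives

$$
\mathbb EZ_i^2=\mathbb E(Y_L^*)^2+\sum_{k=0}^{L-1}2^k\,\mathbb E(Y_L^*-Y_k^*)^2 .
$$

Each $j\ne i$ lies in $G_k^*$ with probability at most $2^{-k}$. By (1) and $|F(\emptyset)-\frac12|\le\frac12$, the first term is at most $T_i/2$, and each summand is at most $(s(f)-T_i)/2$. ∎

#### 2.3.2 The multiscale design

The next design removes the factor $L$ from the variance. Choose $h_0>0$ and $L\ge0$, and put $h_l=2^{-l}h_0$ and $u_l=e^{-h_l|U|}$. Since $u_{l-1}=u_l^2$, we have the telescoping identity

$$
1=(2u_0-u_0^2)+\sum_{l=1}^L(2u_l-3u_l^2+u_l^4)+(1-u_L)^2. \tag{4}
$$

We estimate the part of $T_i$ belonging to each term from independent runs.

At level $l$, draw new points $x,y$, independent groups $A,B,C$ of rate $h_l$, and a probe $x'$ of rate $h_l$. Form

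$$
\begin{aligned}
R_0&=2F(\emptyset)-F(A)-F([n]),\\
R_l&=2F(\emptyset)-F(A)-F(B)-F(C)+F(A\cup B\cup C)\qquad(l\ge1),\\
Z_{l,i}&=w_i\big(f(x')-\tfrac12\big)R_l .
\end{aligned}
$$

Levels $0,\dots,L$ need $6L+4$ runs.

An optional *closing step* needs five more. Draw new $x,y$, groups $A,B$ of rate $h_L$, and a uniform index $j\in[n]$. Let $x^{(j)}$ be $x$ with input $j$ freshly resampled, and set

$$
Z_{*,i}=n\,\mathbf 1\{j=i\}\big(f(x)-f(x^{(j)})\big)\big(F(\emptyset)-F(A)-F(B)+F(A\cup B)\big).
$$

**Proposition 2.** The sum $\sum_{l=0}^LZ_{l,i}$ has bias at most $h_Ls(f)/2$ in absolute value, and variance at most

$$
\frac{2V}{h_0}+6s(f)-\frac{6(1-e^{-h_0})}{h_0}\,V. \tag{5}
$$

Adding $Z_{*,i}$ removes the bias and adds at most $2nh_Ls(f)$ to the variance.

*Proof.* We first compute the means. By Lemma 1, conditioning on $x$ multiplies each nonconstant $f_U$ by $2-u_0$ in $R_0$, by $2-3u_l+u_l^3$ in $R_l$, and by $(1-u_L)^2$ in the last factor of $Z_{*,i}$. Given $x$, each of these contrasts is independent of the factor in front of it.

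For the levels, the conditional mean of that factor is given by (3). For the closing step, it is $\sum_{U\ni i}f_U(x)$. The means are therefore the sums over $U\ni i$ of $V_U$ times the respective terms of (4). The bias bound follows from (2).

For the variances, $w_i$ is independent of $R_l$, so

$$
\mathbb EZ_{l,i}^2\le\frac{\mathbb ER_l^2}{4h_l}.
$$

In all contrasts $q_\emptyset=0$. In $R_0$ we have $q_U\le8$, which gives the first term of (5).

For $l\ge1$, let $k$ be the number of the groups $A,B,C$ that meet $U$.

- If $k\le1$, all coefficients cancel and $q_U=0$.
- If $k=2$, then $q_U\le4$.
- If $k=3$, then $W=\emptyset$ contributes 4. The other sets contribute 4 if $A\cap U=B\cap U=C\cap U$, and at most $2^2+1+1$ otherwise.

Thus $q_U\le4\binom k2$ in all cases. Since $\mathbb E\binom k2=3(1-u_l)^2$,

$$
\mathbb ER_l^2\le12\sum_UV_U(1-u_l)^2. \tag{6}
$$

With $\psi_l=(1-u_l)/h_l$, we have $(1-u_l)^2/h_l=2(\psi_l-\psi_{l-1})$. Levels $1,\dots,L$ hence contribute at most $6\sum_UV_U(\psi_L-\psi_0)$. Now $\psi_L\le|U|$, and $\psi_0\ge(1-e^{-h_0})/h_0$ for nonempty $U$. This proves (5).

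In the closing step, $q_U=0$ unless both groups meet $U$, and $q_U\le4$ otherwise. By (2), $\mathbb EZ_{*,i}^2\le4n\sum_UV_U(1-u_L)^2\le2nh_Ls(f)$. ∎

Take $h_0=1/2$ and $L=\lceil\log_2n\rceil-1$, and include the closing step. Since $12(1-e^{-1/2})>4$, we obtain an estimator with

$$
6\lceil\log_2n\rceil+3\ \text{ runs},\qquad \mathbb EZ_i=T_i,\qquad \operatorname{Var}Z_i\le8s(f). \tag{7}
$$

This design requires no knowledge of $s(f)$, and the same runs serve all inputs and times.

#### 2.3.3 Two-stage sampling

Levels with a small rate $h$ become cheaper if we probe mainly where the contrast is large.

In the first stage, draw $N$ independent copies $(x_j,R_j)$ of $x$ and

$$
R=2F(\emptyset)-F(A)-F(A\cup B),
$$

where $A,B$ are independent groups of rate $h$. Let $Q_j=\sum_tR_j(t)^2$, and let $\bar Q$ be their average. If $\bar Q=0$, return zero.

In the second stage, repeat the following $N$ times independently. Select $j$ with probability $Q_j/(N\bar Q)$. Draw a probe $x'$ of $x_j$ with weights $w_i$, and then a probe $x''$ of $x'$, both of rate $h$. Record

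$$
\frac{\bar Q}{Q_j}R_j(t)\,W_i(t),\qquad W_i(t)=w_i\big(f(x',t)-f(x'',t)\big).
$$

The estimator is the average of the records. It uses at most $5N$ runs.

**Proposition 3.** Let $f\in\mathcal F$ and $d_0=\max\{1,Ks\}$. At every time, the estimator has mean $\sum_{U\ni i}V_U(2u-3u^2+u^4)$ and variance at most

$$
\frac{72\,d_0hs}{N}+\frac{12\,d_0}{N^2}.
$$

*Proof.* Fix $i$ and $t$. For probes started at $x$, put $\phi(x)=\mathbb E[W_i\mid x]$ and $\kappa(x)=\mathbb E[W_i^2\mid x]$. Then $|\phi|\le2$ and $\kappa\le1/h$. Applying (3) to $g=\sum_U(1-u)f_U$ gives $\phi=\sum_{U\ni i}u(1-u)f_U$.

For uniform $x$, the pair $(x',x'')$ is independent of the first probe's group. By (1) and (2), $\mathbb E\kappa\le h^{-1}\cdot2hs=2s$. Since $A\cup B$ has rate $2h$, the same bounds give $\mathbb ER(t)^2\le2(2hs+4hs)=12hs$.

Given the first stage, the estimator has mean $N^{-1}\sum_jR_j(t)\phi(x_j)$. By Lemma 1, its expectation is $\sum_{U\ni i}V_U\,u(1-u)(2-u-u^2)$, as claimed. The variance of this conditional mean is at most $48hs/N$.

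Since $R_j(t)^2\le Q_j$, the conditional variance is at most $\bar Q\bar\kappa/N$, where $\bar\kappa$ is the average of the $\kappa(x_j)$. Separating diagonal and off-diagonal terms yields

$$
\mathbb E[\bar Q\bar\kappa]\le\mathbb EQ_1\Big(2s+\frac1{Nh}\Big)\le12Khs\Big(2s+\frac1{Nh}\Big).
$$

Adding the two contributions proves the bound. ∎

## 3 Results and Discussion

### 3.1 Optimal errors

We write $\asymp$ for equality up to absolute constant factors.

**Theorem 1.** Let $n\ge2$, $K\ge1$, $0<s\le n$ and $M\ge\max\{s,1/s\}$. Then

$$
\begin{aligned}
\text{(a)}\quad&\mathcal E_{\rm fix}\asymp\frac sM\,\ln\!\Big(e+\frac{\min\{n,\sqrt{sM}\}}{\bar s}\Big),\\
\text{(b)}\quad&\mathcal E_{\rm seq}\asymp\frac sM\,\ln\!\Big(e+\frac{\min\{n,\sqrt{sM},Ks\}}{\bar s}\Big),\\
\text{(c)}\quad&\mathcal E_{\rm oat}\asymp\min\Big\{r^2,\frac{rn}M\Big\}\qquad\text{if }M\ge n+1.
\end{aligned}
$$

The error in (a) stays bounded as $n\to\infty$, at order at most $sM^{-1}\ln(e+M)$. For a single output time, two stages of sampling remove the logarithm. This advantage fades as output times are added, and it is gone once $Ks\ge\min\{n,\sqrt{sM}\}$.

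Throughout the proof, let $X=r^2M/s\ge1$. Then $M\ge X$ and $\sqrt{sM}=\bar s\sqrt X$.

#### 3.1.1 Upper bounds

The zero estimate has error at most $r^2=Xs/M$. Together with Jansen's estimator on $\lfloor M/(n+1)\rfloor$ blocks, this gives (c). It also gives (a) and (b) when $X$ is below an absolute constant. We may thus assume $M\ge40(L+2)$ for every $L\le\lceil\frac12\log_2X\rceil$.

Take $h_0=1/\bar s$, so that (5) is at most $8s$. For $d\ge\bar s$, let $L(d)=\lceil\log_2(d/\bar s)\rceil$. Then $1/(2d)<h_{L(d)}\le1/d$.

**Fixed designs.** Put $d=\min\{n,\sqrt{sM}\}$ and $L=L(d)$. Average $N=\lfloor M/(6L+9)\rfloor$ independent copies of the multiscale estimator. If $d=n$, include the closing step, which gives error at most $10s/N$. Otherwise omit it. The variance is then at most $8s/N$, and the squared bias is at most $s/(4M)$. This proves (a).

**Sequential designs.** If $Ks\ge\min\{n,\sqrt{sM}\}$, use (a). Otherwise $\bar s\le d_0\le\sqrt{sM}$, and we put $L_0=L(d_0)$ and $L=L(\sqrt{sM})$. Spend half of the budget on levels $0,\dots,L_0$ of the multiscale design. They contribute a variance of order at most $s(L_0+1)/M$.

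Estimate each further level $l=L_0+k\le L$ independently by Proposition 3, with $h=h_l$ and $N_k=\lceil2^{-k/2}M/50\rceil$. These levels cost at most $M/4+5L\le M/2$ runs. Since $d_0h_l\le2^{-k}$, their total variance is at most a constant times

$$
\frac sM\sum_{k\ge1}2^{-k/2}+\frac1{M^2}\sum_{l\le L}\frac1{h_l}\le\frac{3s}M+\frac{4\sqrt{sM}}{M^2}\le\frac{7s}M .
$$

The squared bias is again at most $s/(4M)$. This proves (b).

#### 3.1.2 Lower bounds

We need two lemmas, which are proved in the appendix.

**Lemma 2.** A procedure whose points take at most $D$ distinct values in the first input has error at least $2^{-14}\min\{r^2,r/D\}$.

**Lemma 3.** Let $a=\lceil1/s\rceil$ and $b=\lceil s/2\rceil$. If an integer $J\ge1$ satisfies $1+b(2^J-1)\le n$ and $a(2^J-1)\le K$, then

$$
\mathcal E_{\rm seq}\ge2^{-14}\min\Big\{r^24^{-J},\frac{Js}{2M}\Big\}.
$$

Lemma 2 with $D=2M/(n+1)$ gives (c).

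For (b), put $d=\min\{n,\sqrt{sM},Ks\}$. Suppose first that $d\ge4\bar s$, and take $J=\lfloor\frac12\log_2(d/\bar s)\rfloor$. Then $2^{J+1}\le4^J\le d/\bar s$. Since $b\le\bar s$ and $a\le2/r$, both conditions of Lemma 3 hold. Moreover, $J4^J\le(d/\bar s)^2\le X$, so $r^24^{-J}\ge Js/M$. Hence $\mathcal E_{\rm seq}\ge2^{-15}Js/M$, as required.

If $d<4\bar s$, a bound of order $s/M$ suffices. For $s<1$, it follows from Lemma 2 with $D=M$. For $s\ge1$, it follows from Lemma 3 with $J=1$, because $1+\lceil n/2\rceil\le n$.

Finally, $\mathcal E_{\rm fix}$ does not depend on $K$. Indeed, a fixed procedure for one output can be applied to every output using the same runs, and a single output can be padded with zeros. We may therefore take $K\ge n/s$, and (a) follows from (b) and $\mathcal E_{\rm fix}\ge\mathcal E_{\rm seq}$. This completes the proof of Theorem 1. ∎

### 3.2 Normalized indices, interactions and screening

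**Corollary 1.** Suppose that, at all times, the mean dimension is at most $\nu$ and $V\ge V_{\min}>0$. Let $\varepsilon,\eta\in(0,1)$, let $N=\lceil128\nu/(V_{\min}\varepsilon^2)\rceil$, and let $N'\ge8\ln((n+1)K/\eta)$ be odd. Then $NN'(6\lceil\log_2n\rceil+3)$ runs, fixed in advance, give all $nK$ indices $S_{Ti}(t)$ to within $\varepsilon$ with probability at least $1-\eta$.

*Proof.* Use (7), and estimate $V$ by $\frac12(F(\emptyset)-F([n]))^2$ from level 0. The latter is unbiased with variance at most $V/2$. By Chebyshev's inequality, each average of $N$ copies misses its target by more than $\varepsilon V/2$ with probability at most $1/4$. By Hoeffding's inequality, the median of $N'$ averages does so with probability at most $e^{-N'/8}$. A union bound covers all $(n+1)K$ targets.

Let $\hat S$ be $\hat T_i/\hat V$ clipped to $[0,1]$. If $\hat S>S_{Ti}$, then $\hat S\hat V\le\hat T_i$, so

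$$
V(\hat S-S_{Ti})\le\hat S(V-\hat V)+\hat T_i-T_i\le\varepsilon V.
$$

The other case is symmetric. ∎

The same median argument applied to Theorem 1(b) with $K=1$ and $s\ge1$ gives all $T_i$ to within $\varepsilon$ from $O(s\varepsilon^{-2}\log n)$ runs, with probability at least $9/10$.

Feistner et al. (2025) note that the second-order extension of the Morris method needs about $n^2/2$ runs per sample. The multiscale runs already contain information on all pairs. Let $T_{ij}=\sum_{U\supseteq\{i,j\}}V_U$ be the total interaction of two inputs (Liu and Owen 2006).

**Corollary 2.** Replace $w_i$ by $w_iw_j$ in levels $0,\dots,L$, with $h_0=1/2$. The same $6L+4$ runs then estimate every $T_{ij}$, $i\ne j$, with absolute bias at most $2^{-L-2}s(f)$ and variance at most $8V+3L\sum_U|U|^2V_U$.

*Proof.* Identity (3) holds for $w_iw_j$ with the sum over $U\supseteq\{i,j\}$, and $\mathbb E(w_iw_j)^2\le h^{-2}$. Repeat the proof of Proposition 2, bounding $(1-u_l)^2$ in (6) by $h_l^2|U|^2$. ∎

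The last corollary gives the estimation theorem of Bao et al. (2026) an explicit, nearly linear dependence on $s$, and extends it to real-valued models. It uses the random partitions of Fischer et al. (2004).

**Corollary 3.** For $K=1$, $s\ge1$ and $\varepsilon\le1$, we can estimate $\max_iT_i$ to within $\varepsilon$ with probability at least $4/5$ from $O(s\varepsilon^{-2}\log(2s/\varepsilon))$ runs.

*Proof.* Assign the inputs independently and uniformly to $n'=\lceil40s^2/\varepsilon^2\rceil$ buckets, and treat each bucket as one input. The total effect of a bucket lies between the maximum and the sum of those of its members. In particular, the total effects of the buckets sum to at most $s$.

Within a bucket, the squared gap between sum and maximum is at most $\sum_{i\ne j}T_iT_j$. Summed over all buckets, this has expectation at most $s^2/n'$. By Markov's inequality, all gaps are at most $\varepsilon/2$ with probability at least $9/10$. Now estimate all bucket effects to within $\varepsilon/2$ from $O(s\varepsilon^{-2}\log n')$ runs, and return the largest. ∎

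### 3.3 Comparison with the Morris method

Table 1 collects the three unbiased fixed designs. Their error for a given budget is governed by the product of the two columns.

**Table 1.** Cost and variance per sample, with $\ell=\lceil\log_2n\rceil$.

| Design | Runs | Variance bound |
|---|---|---|
| One at a time (Jansen) | $n+1$ | $T_i/2\le s(f)/2$ |
| Halving trajectory | $\ell+2$ | $\ell\,s(f)/2$ |
| Multiscale | $6\ell+3$ | $8s(f)$ |

For $M\ge(n+1)/r$, Theorem 1 shows that Morris samples have a worst-case error larger than optimal by at least a constant times $n/(\bar s\ln(e+n/\bar s))$. This holds however the samples are post-processed.

The gap persists if the Morris method is judged on its own score. For $f=x_1x_2$ with $n-2$ inert inputs, the first elementary effect equals $x_2$, and its distribution does not depend on $n$. The relative mean squared error of $\mu_1^*$ from independent trajectories is thus of order $n/M$. By (7), that of $T_1$ is $O(\log n/M)$.

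Comparisons across different targets need care, because $\mu^*$ is linear in the output while $T_i$ is quadratic. Squaring an estimate doubles its relative error to first order, which by itself corresponds to a factor of four in sample size. Theorem 1 avoids this effect by using one target for all designs.

The constants determine which design is useful. In terms of $s(f)$, halving trajectories have a better bound than Jansen's estimator for every $n\ge48$. For $n=10^5$, they use 19 runs instead of 100,001, and the product of cost and variance bound is smaller by a factor of more than 300. The multiscale design has the optimal order, but its constant is larger at such sizes. We claim no saving for the models of Feistner et al. (2025), which have at most 16 inputs.

## 4 Conclusion and Outlook

We determined the optimal error of a time-varying analysis of total effects, for fixed and for sequential designs. The cost is governed by the sum of the total effects, and the number of inputs enters at most logarithmically. For models with many inputs and moderate mean dimension, total Sobol indices can therefore be obtained with far fewer runs than a Morris analysis requires.

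The results have three limitations. They are worst-case statements, and smooth models may allow faster convergence. They control absolute errors, so one-at-a-time sampling remains preferable for resolving very small indices. Finally, Corollary 1 becomes expensive when the output variance is small compared with the output range, as it is at early times in the flow models.

We have not tested the designs numerically. A natural next step is to apply halving trajectories to a quadrupole flow with a finely resolved conductivity field.

## Appendix: Proofs of Lemmas 2 and 3

**Two-point argument.** We use Le Cam's method (Tsybakov 2009, Chapter 2). The *transcript* of a procedure consists of its random numbers, points and observed outputs.

Fix a procedure with error $\mathcal E$ and a pair $(i,t)$. Consider a sequence of pairs of laws $P_0,P_1$ on models with the following properties:

1. The model lies in $\mathcal F$ with probability tending to one.
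2. Under $P_k$, the effect $T_i(t)$ tends in probability to $\tau_k$.
3. The Kullback–Leibler divergence between the two transcripts, in at least one direction, is at most $1/4$.

Then

$$
\mathcal E\ge(\tau_1-\tau_0)^2/64. \tag{8}
$$

To see this, decide between the laws by choosing the $\tau_k$ nearer to $\hat T_i(t)$. By Pinsker's inequality, the two error probabilities sum to at least $1/2$. Outside an event of vanishing probability, a wrong decision implies $f\in\mathcal F$ and $|\hat T_i(t)-T_i(t)|\ge|\tau_1-\tau_0|/4$. By Markov's inequality, this has probability at most $16\mathcal E/(\tau_1-\tau_0)^2$ under each law, which proves (8).

In both constructions, we divide $[0,1]$ into $m$ equal intervals and let $m\to\infty$. We write $\zeta(x)$ for the index of the interval containing $x_1$.

**Proof of Lemma 2.** Let $f(x,t)=\xi_{\zeta(x)}$, where the $\xi_j$ are independent Bernoulli variables with mean $\theta_k$ under $P_k$. Take

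$$
\theta_0=r/8,\qquad \theta_1=\theta_0+\delta,\qquad \delta=\tfrac18\min\{r,\sqrt{r/D}\}.
$$

Then $s(f)=T_1\to\theta_k(1-\theta_k)<s$, and the two limits differ by at least $\delta/2$. The procedure sees at most $D$ of the $\xi_j$. By the chain rule, the divergence of the transcript under $P_1$ from that under $P_0$ is at most $D\delta^2/(\theta_0(1-\theta_0))\le1/7$. Now apply (8). ∎

**Proof of Lemma 3.** As is common in query lower bounds, some inputs act as the address of an independent random function. The telescoping count below resembles that in the packing lemma of Haussler (1995).

*Construction.* For $l=1,\dots,J$, put $k_l=b2^{l-1}$ and $g_l=a2^{l-1}$. Then $s/2\le k_l/g_l\le s$. Choose disjoint sets $I_l\subseteq\{2,\dots,n\}$ of size $k_l$, let $m$ be a multiple of $g_J$, and put $\omega_j=\mathbf 1\{x_j>1/2\}$.

For $l=1,\dots,J+1$, a *cell of level $l$* is obtained by fixing $\zeta$ and all $\omega_j$ with $j\in I_1\cup\dots\cup I_{l-1}$. Each cell $c$ of level $l\le J$ receives bits $\gamma_c$ and $\beta_{c,j}$, $j\in I_l$. Under $P_0$, all bits are independent and fair. For $x\in c$, let

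$$
\chi_l(x)=(-1)^{\gamma_c+\sum_{j\in I_l}\beta_{c,j}\omega_j}.
$$

We assign one output time to each pair $(l,\rho)$, where $\rho$ is a residue modulo $g_l$, and define

$$
f\big(x,(l,\rho)\big)=\tfrac12+\tfrac12\,\chi_l(x)\,\mathbf 1\{\zeta(x)\equiv\rho\bmod g_l\}.
$$

Any remaining outputs are constant. The hypotheses ensure that there are enough inputs and times.

Output $(l,\rho)$ has variance at most $1/(4g_l)$ and depends on at most $2k_l$ inputs. The model therefore lies in $\mathcal F$ for all values of the bits. For $i\in I_l$, the identity $T_i=\mathbb E\operatorname{Var}(f\mid x_{-i})$ gives

$$
T_i(l,\rho)=\frac{\bar\beta}{4g_l}, \tag{9}
$$

where $\bar\beta$ is the average of $\beta_{c,i}$ over the cells of level $l$ with residue $\rho$.

*Counting the revealed bits.* A run at $x$ reveals exactly $\chi_1(x),\dots,\chi_J(x)$. This is one linear equation over $\mathbb F_2$ for each cell of level at most $J$ that contains $x$. Under $P_0$ and given the transcript, the bits are uniform on the solution set of these equations. Different cells thus remain independent, and each bit is either determined or fair.

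Suppose the runs visit $n_c\ge1$ subcells of the next level inside $c$. The coefficient vectors $(1,(\omega_j)_{j\in I_l})$ then span a space of dimension at most $n_c$. The vectors in this space with first entry zero form a subspace of dimension at most $n_c-1$. A bit $\beta_{c,j}$ is determined only if its unit vector lies in that subspace, so at most $n_c-1$ of these bits are determined.

Let $N_l$ be the number of visited cells of level $l$. At most $N_{l+1}-N_l$ of the $\beta$-bits of level $l$ are determined. These numbers sum to at most $N_{J+1}\le M$.

Let $D_{l,\rho,i}$ count the determined bits among those averaged in (9). Averaging first over $l$ and then over $(\rho,i)$, we find a triple with

$$
\mathbb E_0D_{l,\rho,i}\le\frac M{Jk_lg_l}.
$$

After passing to a subsequence, this triple does not depend on $m$.

*The alternative.* Put $\delta^2=\frac14\min\{1,Jk_lg_l/M\}$. Under $P_1$, give the bits averaged in (9) for this triple the mean $(1+\delta)/2$, and leave all others unchanged. By the law of large numbers, the limits of (9) under the two laws differ by $\delta/(8g_l)$.

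For the modified bits, let $\sigma_c$ be the conditional expectation of $2\beta_{c,i}-1$ under $P_0$, given the transcript. By conditional independence of the cells, the likelihood ratio of the transcripts is $\prod_c(1+\delta\sigma_c)$. Each $\sigma_c$ lies in $\{0,\pm1\}$ and has mean zero under $P_0$, so its two nonzero values are equally likely. The divergence is therefore

$$
-\sum_c\mathbb E_0\ln(1+\delta\sigma_c)=-\tfrac12\ln(1-\delta^2)\,\mathbb E_0D_{l,\rho,i}\le\delta^2\,\mathbb E_0D_{l,\rho,i}\le\tfrac14 .
$$

By (8),

$$
\mathcal E\ge2^{-14}\min\Big\{\frac1{g_l^2},\frac{Jk_l}{g_lM}\Big\}.
$$

The claim follows from $g_l\le2^J/r$ and $k_l/g_l\ge s/2$. ∎
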